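\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Eulerian Tours with Less Than a Word per Vertex}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a Las Vegas algorithm that writes an Eulerian tour of a simple
undirected graph with $n$ vertices and $m\ge n\lg^{40}n$ edges in $\bigO(m)$
expected time, using $\bigO(n(\lg\lg n)^3)$ \emph{bits} of working memory. It
reads unsorted, read-only adjacency arrays and emits the tour in order. The
best previous linear-time algorithm for these graphs, by Grigorescu, Ismaili
Alaoui, Nakajima, Shirazi Mofrad, and Wild (2026), uses $\bigO(n)$ words, that
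is, $\bigO(n\lg n)$ bits. For all multigraphs we also prove a deterministic
trade-off: $\bigO(n/k)$ words and $\bigO(mk^9)$ time for every
$1\le k\le n^{1/3}$. The case $k=1$ is their theorem. For $m$ polynomial in
$n$, a polylogarithmic $k$ gives near-linear time with $o(n)$ bits.
\end{abstract}

\section{Introduction}

We ask how little memory suffices to write out an \emph{Eulerian tour} of an
undirected graph quickly. Grigorescu, Ismaili Alaoui, Nakajima, Shirazi Mofrad,
and Wild~\cite{GINSW} recently achieved $\bigO(m)$ time with $\bigO(n)$ words.
One word per vertex looks like a natural limit, since it is the cost of storing
a spanning tree, or a position in every adjacency array. We show that linear
time is possible with far fewer bits per vertex.

\begin{theorem*}[Main]
There is a Las Vegas algorithm that, given the read-only, unsorted adjacency
arrays of a simple undirected Eulerian graph with $n$ vertices and
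$m\ge n\lg^{40}n$ edges, writes an Eulerian tour in order in $\bigO(m)$
expected time. In every execution the tour is correct and the working memory
is $\bigO(n(\lg\lg n)^3)$ bits.
\end{theorem*}

The proof relies on a second result, which is deterministic and places no
condition on density or multiplicities.

\begin{theorem*}[Trade-off]
For every integer $1\le k\le n^{1/3}$, an Eulerian tour of an undirected
Eulerian multigraph, given in the same way, can be written in order by a
deterministic algorithm in $\bigO(mk^9)$ time with $\bigO(n/k)$ words.
\end{theorem*}

\paragraph{Previous Work.}
The usual implementations of Hierholzer's algorithm take $\bigO(m)$ words.
Hagerup, Kammer, and Laudahn~\cite{HKL} lowered this to $\bigO(m)$ bits for
undirected graphs. Ismaili Alaoui, Plump, and Wild~\cite{IPW} reached
$\bigO(n)$ words for directed multigraphs, and~\cite{GINSW} did so for
undirected ones. All of these algorithms run in linear time. The streaming
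algorithm of Glazik, Schiemann, and Srivastav~\cite{GSS} needs
$\bigO(n\lg n)$ bits and describes the tour by a successor function. The method
of Atallah and Vishkin~\cite{AV} reduces the problem to undirected
connectivity, so Reingold's theorem~\cite{Reingold} gives logarithmic space, but
with a large polynomial running time.

\paragraph{Our Results.}
On the graphs it covers, the Main theorem improves the best space bound for
linear time by a factor of $\lg n/(\lg\lg n)^3$. The Trade-off theorem contains
the theorem of~\cite{GINSW}. To our knowledge, it is also the first to give
near-linear time with $o(n)$ bits. Using it with $k=\lceil\lg n\rceil$ for the
sparser graphs, we obtain $\bigO(m+n\operatorname{polylog}n)$ expected time and
$\bigO(n(\lg\lg n)^3)$ bits for \emph{every} simple Eulerian graph. We do not
obtain strictly linear time with $o(n)$ words for all sparse graphs, for
multigraphs, or without randomness. The exponents $40$ and $9$ have not been
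optimized. Table~\ref{tab} lists the bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Algorithm} & \textbf{Setting} & \textbf{Time} & \textbf{Bits}\\
\midrule
Hagerup et al.~\cite{HKL} & Graphs & $\bigO(m)$ & $\bigO(m)$\\
Grigorescu et al.~\cite{GINSW} & Multigraphs & $\bigO(m)$ & $\bigO(n\lg m)$\\
\textbf{This paper} & Multigraphs, $k\le n^{1/3}$ & $\bigO(mk^9)$
  & $\bigO((n/k)\lg m)$\\
\textbf{This paper} & Simple graphs, $m\ge n\lg^{40}n$ & $\bigO(m)$ expected
  & $\bigO(n(\lg\lg n)^3)$\\
\bottomrule
\end{tabular}
\caption{Time and working memory for undirected Eulerian tours.}
\label{tab}
\end{table}

\section{Preliminaries}

\paragraph{Definitions.}
Our terminology follows~\cite{GINSW}. A \emph{walk} never repeats an edge, and
a \emph{circuit} is a closed, possibly empty, walk. A multigraph is \emph{even}
if every degree is even, a loop counting twice. The operations $+$ and $-$ act
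on edge multisets. The input $G$ is connected and even, and $d_v$ is the degree
of $v$ in $G$. If every tree of a forest contains an even number of vertices of
a set $Q$, then exactly one subforest has $Q$ as its set of odd-degree vertices.
This is the \emph{$Q$-join}, and it is found in linear time by removing leaves.
We put $\lambda=\lceil\lg n\rceil$.

\paragraph{Computational Model.}
As in~\cite{GINSW}, vertex $v\in\{1,\dots,n\}$ has a read-only array $A(v)$ of
its neighbours in arbitrary order, with no edge identifiers or cross pointers.
The output cannot be read back. The machine is a word RAM with
$\Theta(\lg m)$-bit words, and a randomized algorithm can draw a uniform integer
from a word-sized range in constant time. We often feed the output of one
procedure to another, suspending the first while the second works.

We use three standard structures. A set of vertices can be kept in $\bigO(n)$
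bits with insertion, deletion and successor in $\bigO(\lambda)$ time. A static
set of vertices can be numbered consecutively, with constant-time queries, by an
$\bigO(n)$-bit rank structure. A static dictionary of $x$ keys, with $\bigO(x)$
words and constant lookup time, can be built deterministically in
$\bigO(x\lg x)$ time~\cite{HMP}.

\paragraph{Forest and Splicing Lemmas.}
The next two lemmas restate the Forest lemma and the main phase
of~\cite{GINSW} in the form we need.

\begin{lemma*}[Forest]
In one pass over the $\ell$ edges of a multigraph $H$ on $\{1,\dots,c\}$, using
$\bigO(\ell+c)$ time and $\bigO(c)$ words, we can find a spanning forest
extending any given subforest of $H$, and a subforest $F$ of it such that $H-F$
is even.
\end{lemma*}
\begin{proof}
Maintain the degree parities and a forest. After every $c$ edges, extend the
forest by a graph search. At the end, let $F$ be the join of the odd vertices.
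\end{proof}

We keep the chosen edges in the order of the pass, with their positions, so a
later pass can skip them in constant time each.

Fix a set $Y$ of at most $c$ consecutively numbered vertices. A \emph{link} is
a nonempty walk with both ends in $Y$, together with a vertex on it, its
\emph{anchor}. Suppose the edges of an even multigraph are partitioned into a
circuit $W$ and some links. A \emph{script} lists the edges of $W$ in order, and
lists each link at a moment when $W$ is at the anchor of that link.

\begin{lemma*}[Splicing]
A script with $\ell$ edges in total can be turned, as it is read, into an
Eulerian tour that starts where $W$ does. This takes $\bigO(\ell+c)$ time and
space for $\bigO(c)$ words and $\bigO(c)$ links. The links may be stored in any
form that can be decoded in linear time.
\end{lemma*}
\begin{proof}
Regard links as edges on $Y$, and keep a forest $F$ of links that have not been
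written. Read $c$ items of the script, and let $N$ be the links among them. Find
a forest $F'\subseteq F+N$ with $F+N-F'$ even, and split $F+N-F'$ into circuits.
As $F$ is a forest, each circuit contains a link of $N$. Rotate the circuit to
start at the anchor of that link, and insert it into the current portion of $W$
where the link was listed. Write this portion and continue with $F'$. All the
links together form an even multigraph on $Y$, so the last forest is even and
therefore empty.
\end{proof}

\paragraph{Hashing.}
For keys of $\bigO(\lambda)$ bits, there is a randomized construction of a hash
function with $\bigO(\sqrt n)$ words and constant evaluation time with the
following property~\cite{Siegel,Thorup}. With probability $1-o(1)$ over a first
part of its random choices, the remaining choices make its values uniform and
$n^{\Omega(1)}$-wise independent. The range may be any power of two that fits in
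a word. We combine this with a moment argument in the manner of Doron, Murtagh,
Vadhan, and Zuckerman~\cite{DMVZ}. Scalars count as matrices of order one.

\begin{lemma*}[Concentration]
Let $n$ be large and $1/n\le\theta\le1$. Let $X$ be a sum of at most $n^2$
positive semidefinite random matrices of order at most $n$ that are
$20\lambda$-wise independent and have norm at most $\theta^2/\lambda^3$. If
$\|\E X\|\le1$, then $\Pr[\|X-\E X\|\ge\theta]\le2n^{-19}$.
\end{lemma*}
\begin{proof}
Put $\Delta=X-\E X$, $b=20\lambda$ and $\rho=\theta^2/\lambda^3$. The value of
$\E\tr\Delta^b$ is the same as for fully independent summands. In that case the
matrix Bernstein inequality~\cite{Tropp} gives
$\Pr[\|\Delta\|\ge t]\le2n\exp(-t^2/(2\sigma^2+2\rho t/3))$, where
$\sigma^2=\|\E\Delta^2\|\le\rho$. For $t=\theta/2$ this is at most
$2ne^{-\lambda^3/10}$. Since always $\|\Delta\|\le n^2$,
\[
\E\tr\Delta^b\le n\bigl((\theta/2)^b+n^{2b}\cdot2ne^{-\lambda^3/10}\bigr)
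\le2n(\theta/2)^b .
\]
Now apply Markov's inequality to $\tr\Delta^b\ge\|\Delta\|^b$.
\end{proof}

\section{Algorithm}

\subsection{Overview}

Section~\ref{s:det} proves the Trade-off theorem. We split $G$ into Eulerian
subgraphs with $\bigO(n/k)$ vertices each and one sparse subgraph that connects
them. The sparse subgraph is too large to store, so we regenerate it whenever
it is needed.

For the Main theorem we apply the Splicing lemma with a set $Y$ of only
$\bigO(n/\lambda^5)$ \emph{terminals}. The slower deterministic algorithm
produces the circuit $W$, which contains a small fraction of the edges. All
other edges must be grouped into links in constant time per edge. We orient them
at random and trace links forwards, so we never search for the second copy of
an edge. We also process the edges in \emph{rounds}, in each of which a
nonterminal uses polylogarithmically many entries of its array. A position
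within a round, and hence a step of a link, then costs $\bigO(\lg\lg n)$ bits.

Two difficulties remain. The circuit $W$ must revisit every vertex in every
round, although $G$ may have small cuts; Section~\ref{s:setup} arranges this.
The links must also be short and end at terminals; Section~\ref{s:main}
arranges that.

\subsection{Deterministic Implementation}\label{s:det}

\paragraph{Sparse Graphs.}
We first treat a graph that is only a factor $\kappa$ larger than the memory.
Pairing edges and merging the resulting circuits along a spanning tree is the
approach of~\cite{AV}. Bounded searches to a small set of marked nodes were used
for connectivity by Barnes and Ruzzo~\cite{BR}.

\begin{lemma*}[Stream]
Let $1\le\kappa\le c$. Let $H$ be an Eulerian multigraph with at most $\kappa c$
edges, with vertex names bounded by $c^{\bigO(1)}$ and edge labels of
$\bigO(1)$ words. Suppose a pass that lists the edges, always in the same order,
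takes time at most $\tau$, where $\tau\ge\kappa c$. Then we can write a labelled
Eulerian tour of $H$ from any given vertex in $\bigO(\kappa^4\tau)$ time, with
$\bigO(c)$ words besides those used by a pass.
\end{lemma*}
\begin{proof}
\emph{Cycles and switches.}
Call the ends of edges \emph{darts}, and name the darts at $v$ by
$(v,1),(v,2),\dots$ in the order of the pass. Define a $2$-regular graph $Z$ with
at most $3\kappa c$ nodes. Its nodes are the darts and, for
$1\le i\le\deg_H(v)/2$, a node $z_{v,i}$ adjacent to $(v,2i-1)$ and $(v,2i)$. The
two darts of each edge of $H$ are also adjacent.

For $i<\deg_H(v)/2$, the \emph{switch} $[v,i]$ consists of the two edges
$z_{v,i}(v,2i)$ and $z_{v,i+1}(v,2i+1)$. \emph{Flipping} it exchanges the two
darts in these edges. Different switches have no edge in common, and a flip
whose edges lie on different cycles merges those cycles. Let $\Gamma$ be the
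multigraph whose vertices are the cycles of $Z$ and whose edges are the
switches. It is connected because $H$ is. Flipping a forest of $\Gamma$ merges
each of its trees into one cycle. Flipping a spanning tree thus gives a single
cycle, which spells out an Eulerian tour.

\emph{Queries.}
A query names a dart and asks for the degree of its vertex, the other dart of
its edge, and the label. We can answer $\bigO(c)$ queries in $\bigO(\tau)$ time.
Read $c$ edges at a time, radix sort them against the queries, and count the
occurrences of each queried vertex. One pass finds the edges and a second
numbers their other ends. The same method names the darts of any $\bigO(c)$
consecutive edges, so we can enumerate the nodes of $Z$.

\emph{Making cycles long.}
Order the switches lexicographically, and measure a set of cycles by its number
of nodes. For a switch $e$, consider the components of its two ends in the
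subgraph of $\Gamma$ formed by the earlier switches. Call $e$ \emph{light} if
these components differ and one has fewer than $\kappa$ nodes. Two searches,
each stopped at $\kappa$ nodes, decide this with $\bigO(\kappa)$ queries.

The light switches form a forest, since Kruskal's algorithm selects all of
them. Suppose a component $C\ne\Gamma$ of this forest had fewer than $\kappa$
nodes. Then the earliest switch leaving $C$ would be light, a contradiction. So
the graph $Z'$ obtained by flipping all light switches is a single cycle or has
only cycles with at least $\kappa$ nodes.

Following $Z'$ for $\bigO(\kappa)$ steps from a node takes $\bigO(\kappa^2)$
successive queries, $\bigO(\kappa)$ words, and $\bigO(\kappa)$ time between
queries. We run $\lfloor c/\kappa\rfloor$ such searches side by side. A
\emph{survey} does this for all nodes, in $\bigO(\kappa^2)$ groups, and takes
$\bigO(\kappa^4\tau)$ time.

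\emph{Merging the long cycles.}
In one survey, greedily \emph{mark} a maximal set of nodes at pairwise distance
more than $\kappa$ in $Z'$. For each group, it suffices to sort the nodes found
together with the existing marks. There are $\bigO(c)$ marks, every cycle has
one, and consecutive marks are at most $2\kappa+1$ apart. A second survey finds
the two marks next to each mark, and so identifies the cycles of $Z'$. A third
finds the cycles joined by each unflipped switch, and the Forest lemma selects
a spanning tree of these switches. Store its $\bigO(c)$ switches and flip them
too.

We now have a single cycle, which we can follow at the same cost by also
sorting against the stored switches. Mark it afresh, starting with a node at the
given vertex, and find the cyclic order of the marks. Finally, trace the
stretches between consecutive marks, $\lfloor c/\kappa\rfloor$ at a time, and
write them in order.
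\end{proof}

\paragraph{General Multigraphs.}
We prove the Trade-off theorem for a more general input. In \emph{owner lists},
every edge occurs in the list of exactly one of its ends, and blank entries are
allowed. We obtain time $\bigO(k^9(\ell+n))$, where $\ell$ is the total length of
the lists. Adjacency arrays become owner lists when each entry $u<v$ of $A(v)$
is read as a blank.

\begin{proof}[Proof of the Trade-off theorem]
Divide the vertices into $k$ intervals $V_1,\dots,V_k$ of size $\bigO(n/k)$. For
$i\le j$, let $G_{ij}$ consist of the edges with one end in $V_i$ and the other
in $V_j$. Three scans of the lists of $V_i\cup V_j$, each using the Forest
lemma, give a spanning forest $T_{ij}$ of $G_{ij}$, a forest
$F_{ij}\subseteq G_{ij}-T_{ij}$ such that $X_{ij}=G_{ij}-T_{ij}-F_{ij}$ is even,
and the components of $X_{ij}$. The graph $\sum_{i\le j}(T_{ij}+F_{ij})$ is
connected, spanning and even.

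Describe each component $C$ of $X_{ij}$ that has an edge by $i$, $j$, its
vertices, and the positions in their lists of the edges of $T_{ij}+F_{ij}$. For
one pair $i,j$, these descriptions take $\bigO(n/k)$ words altogether. Form $H$
from $\sum_{i\le j}(T_{ij}+F_{ij})$ by attaching, at one vertex of each such
$C$, a cycle through new vertices. The $r$th edge of this cycle is labelled with
$r$ and the $r$th word of the description of $C$.

The graph $H$ is Eulerian and has $\bigO(nk)$ edges. Going through the pairs
$i,j$ generates it in time $\tau=\bigO(k(\ell+n))$ with $\bigO(n/k)$ words. Apply
the Stream lemma with $\kappa=k^2$ and a large enough $c=\Theta(n/k)$, starting
at a vertex of $G$. Here $\kappa\le c$ because $k\le n^{1/3}$. The time is
$\bigO(k^9(\ell+n))$.

The tour of $H$ traverses each attached cycle without interruption, since the
new vertices have degree two. It therefore delivers the description of $C$ while
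standing at a vertex of $C$. In place of the cycle we write a tour of $C$, by
the method of~\cite{GINSW}. Two uses of the Forest lemma give a spanning tree
$T$ of $C$ and a forest $F\subseteq C-T$ with $T+F$ even. Let $W$ be an Eulerian
tour of $T+F$. When $W$ first reaches $v$, list the other edges of $C$ in the
list of $v$ as links, and apply the Splicing lemma with $Y=V(C)$. This uses
$\bigO(n/k)$ words, and time linear in the number of vertices of $C$ and the
lengths of their lists. Each vertex lies in at most $k$ components, so all of
them take $\bigO(k(\ell+n))$ time.
\end{proof}

\subsection{Linear Time Implementation: Setup Phase}\label{s:setup}

From now on $G$ is simple, $m\ge n\lg^{40}n$, and $n$ is sufficiently large. Put
\[
K=\lambda^5,\qquad \delta=\frac{m}{n\lambda^9},\qquad
\varepsilon=\lambda^{-7},\qquad J=\lceil60\lg\lambda\rceil,
\]
and choose powers of two $S$, $M$ and $\Lambda$ with
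\[
\frac{\delta}{2\lambda^{18}}<S\le\frac{\delta}{\lambda^{18}},\qquad
\lambda^{10}\le M<2\lambda^{10},\qquad 1000JK\le\Lambda<2000JK .
\]
Then $M$ divides $S$, and $\Lambda\le\lambda^6$. Our space bound is
$\bigO(nJ^3)$ bits. In particular, we can afford $\bigO(n/\lambda)$ words, and a
constant number of polylogarithmically bounded counters per vertex.

\paragraph{Low Degrees.}
We first find a vertex set $U$ such that every $v\in U$ has $d_v\ge\delta$ and,
with probability $1-o(1)$,
\begin{equation}\label{eq:U}
\text{every $v\in U$ has at least $d_v/8$ neighbours in $U$,}\qquad
\sum_{v\notin U}d_v\le4n\delta .
\end{equation}
Remove all vertices of degree less than $\delta$. Scan the array of each removed
vertex once. For each remaining neighbour $v$, increment a counter of $v$ with
probability $\lambda^2/d_v$, and remove $v$ when its counter reaches
$3\lambda^2/4$. Let $U$ be the set of survivors. This takes $\bigO(m)$ time.

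By Chernoff bounds, with probability $1-o(1)$ no counter reaches the threshold
within $2d_v/3$ trials, and every counter would reach it within $7d_v/8$ trials.
The latter gives the first claim of~\eqref{eq:U}. By the former, removing $v$
because of its counter lowers the number of edges between removed and remaining
vertices by at least $d_v/3$. This number starts at no more than $n\delta$, which
gives the second claim.

\paragraph{Spokes, Arcs and Slots.}
Make each vertex of $U$ a \emph{landmark} independently with probability $1/K$.
Given~\eqref{eq:U}, with probability $1-o(1)$ there are at most $2n/K$ landmarks
and each $v\in U$ is adjacent to at least $d_v/(16K)$ of them. The set $Y$ of
terminals initially consists of the landmarks and the at most $2n/K$ vertices of
$U$ of degree above $Km/n$. The other vertices of $U$ are \emph{nonterminals}.
During the setup we will \emph{promote} some of them to terminals.

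Every edge of $G[U]$ gets an owner. An edge with exactly one landmark end is a
\emph{spoke}, owned by its other end. Any other edge is an \emph{arc}. A hash bit
of its unordered pair of ends directs it, and its tail owns it.

For $v\in U$ let $w_v=d_v/S$. View $A(v)$, padded with blanks, as
$\lceil w_v\rceil$ rows of length $S$. Let $g$ be a second, independent hash
function. For $0\le s<S$, \emph{slot} $s$ of $v$ consists of the entry in column
$(s+g(v,j))\bmod S$ of every row $j$. An edge \emph{lies in} slot $s$ if its
owner's entry for it does. Each of the \emph{rounds} $1,\dots,S/M$ consists of
$M$ consecutive slots. The $q_v=M\lceil w_v\rceil$ entries of $v$ in a round,
taken slot by slot, form its \emph{window}. An entry is found in constant time
from the round and its index in the window. We have $w_v\ge\lambda^{18}$ for all
$v\in U$. For nonterminals, $w_v\le2\lambda^{32}$ and $q_v\le\lambda^{43}$, so an
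index takes $\bigO(J)$ bits.

Part (b) of the next lemma is related to results on simple graphs by
Kawarabayashi and Thorup~\cite{KT} and by Holm et al.~\cite{HKTZZ}. Its proof
combines sampling by effective resistance~\cite{SS,DMVZ} with a determinant
potential like that of~\cite{CMP}.

\begin{lemma*}[Sampling]
The following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(a)] For every nonterminal $v$ and slot $s$, at least $w_v/(20K)$ spokes
of $v$ lie in $s$, and $v$ occurs in slot $s$ of some landmark. The numbers of
arcs in $s$ that enter and leave $v$ are at most $2w_v$ each, and differ by at
most $4\varepsilon w_v$.
\item[(b)] The set $U$ has a partition into \emph{cores}, with $\bigO(n/K)$ edges
between different cores, such that in every slot each core induces a connected
graph.
\end{enumerate}
\end{lemma*}
\begin{proof}
(a) Apply the Concentration lemma with $\theta=\varepsilon$ to the direction
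bits at $v$, scaled by $1/d_v$. It shows that the in- and out-degree of $v$
differ by at most $2\varepsilon d_v$. Now fix the directions. Count, in slot $s$,
the spokes of $v$, the occurrences of $v$ at landmarks, the arcs entering $v$,
and the arcs leaving $v$. Each count is a sum of indicators, one per row. Its
mean is $1/S$ of the corresponding total, and so at most $w_v$. After scaling by
$1/w_v$, the lemma puts each count within $\varepsilon w_v$ of its mean. A union
bound over $v$ and $s$ proves (a).

(b) Let $r=1/(4\lambda^3S)\ge\lambda^{15}/(4\delta)$. Starting from $G[U]$, delete
edges one at a time for as long as some edge has effective resistance above $r$
in the current graph. The cores are the final components. They serve only the
analysis and do not depend on the hash functions.

To count the deletions, let $D$ be the degree matrix of $G[U]$, whose diagonal
entries are at least $\delta/8$. Let $L$ be the current Laplacian, and put
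$\eta=n^{-3}$ and $\Phi=\det(L+\eta D)/\det D$. Initially
$\Phi\le(1+\eta)^n\le e$, by Hadamard's inequality. An edge with signed incidence
vector $b$ has resistance $b^{\mathsf T}L^+b$. The nonzero eigenvalues of $L$ are
at least $n^{-2}$, and $\eta D\preceq n^{-2}I$. Hence
$b^{\mathsf T}(L+\eta D)^{-1}b\ge b^{\mathsf T}L^+b/2$. Each deletion therefore
multiplies $\Phi$ by $1-b^{\mathsf T}(L+\eta D)^{-1}b\le e^{-r/2}$, and after $x$
deletions $\ln\Phi\le1-xr/2$.

For a lower bound, write $L=D-D'-A$, where $A$ is the current adjacency matrix
and the diagonal matrix $D'$ holds the lost degrees. The matrix
$N=D^{-1/2}(D'+A)D^{-1/2}$ is symmetric and similar to a stochastic matrix, so
its eigenvalues $\mu$ lie in $[-1,1]$. As $G$ is simple,
\[
\tr N\le16x/\delta,\qquad \tr N^2\le8(2x+n)/\delta .
\]
Considering $\mu\le1/2$ and $\mu>1/2$ separately shows that
$\ln(1+\eta-\mu)\ge-\mu-12\lambda\mu^2$. Summing over the eigenvalues gives
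$\ln\Phi\ge-104\lambda(2x+n)/\delta$. The two bounds yield
$x(\lambda^{15}/8-208\lambda)\le\delta+104\lambda n$, so
$x=\bigO(n/\lambda^{14})$.

Finally, fix the owners, a slot $s$, and a core with final Laplacian $L$. To each
row assign the matrix $S\,L^{+/2}bb^{\mathsf T}L^{+/2}$ if its entry in slot $s$
is the owner's entry of an undeleted edge $b$ of the core, and zero otherwise.
These matrices have norm at most $Sr=1/(4\lambda^3)$. The mean of their sum is
the projection onto the range of $L$. By the Concentration lemma with
$\theta=1/2$, the sum has the rank of $L$ except with probability $2n^{-19}$.
In that case the edges in slot $s$ connect the core. A union bound over cores
and slots proves (b).
\end{proof}

We assume~\eqref{eq:U}, the bound on the number of landmarks, (a) and (b) until
the final analysis. Only (a) is needed for correctness. The others bound time
and space.

\paragraph{Hooks and the Base Graph.}
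The \emph{hook} of a nonterminal in a slot is its first spoke in that slot. Hooks
let us compute spanning forests in little space. Store the index of one hook per
nonterminal, contract these hooks, and apply the Forest lemma on the terminals.
The result is a \emph{hooked forest}, which consists of the hooks and fewer than
$|Y|$ explicitly stored edges.

Compute a hooked spanning forest of slot $0$, extend it to a spanning forest
$T_0$ of $G[U]$, and promote the ends of its explicit edges. No slot-$1$ hook of
a remaining nonterminal is in $T_0$. We can therefore compute a hooked spanning
forest of the slot-$1$ edges outside $T_0$ and extend it to a spanning forest
$T_1$ of $G[U]-T_0$. Again promote the ends of the explicit edges.

Let $F\subseteq T_1$ be the join of the odd vertices of $G[U]-T_0$. To find it,
first remove the nonterminals, which are leaves of $T_1$. The rest of $T_1$ fits
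in $\bigO(|Y|)$ words. The \emph{base graph}
\[
B=(G-G[U])+T_0+F
\]
is connected and spanning, and it is even because $G-B$ is. It has owner lists
of total length $\bigO(n\delta)$, made from the arrays of the vertices outside
$U$, at most two hooks per vertex, and $\bigO(n/K)$ explicit edges. Computing $B$
takes $\bigO(m)$ time.

From now on we omit the edges of $B$ from the slots. At a nonterminal this
removes only hooks in slots $0$ and $1$. By (b), the edges of $T_0$ outside slot
$0$ join different cores. So slot $1$ still connects each core in $G[U]-T_0$, and
the edges of $T_1$ outside slot $1$ also join different cores. Thus (b) remains
true for all slots $s\ge2$.

\paragraph{Pieces.}
Let $p=2\lambda+2$ and $h=(p+1)(2\lambda+1)$. In each round, skip two slots, take
the next $2p$ as $p$ pairs of \emph{hook slots}, and take the next $(\lambda+1)h$
as $\lambda+1$ groups of $h$ \emph{tree slots}. Call all these
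$\bigO(\lambda^3)$ initial slots \emph{special}.

For every round we define a partition of $U$ into \emph{pieces}. The only piece
of round $0$ is $U$. A piece $C$ of round $t-1$ is split into pieces of round $t$
in $\lambda+1$ stages, beginning with $C$ as the only \emph{undecided} set. In
stage $j$, divide every undecided set $D$ into classes. Two vertices are in the
same class if, for each tree slot in group $j$ of round $t$, the edges of that
slot inside $D$ connect them. A largest class becomes a piece, with ties broken
by the smallest vertex. The other classes are the new undecided sets.

Undecided sets at least halve in each stage, so none remains at the end. By (b),
no core is ever divided. Note that the paths connecting a piece may leave it.
Using a new group of slots in each stage keeps the paths of different pieces
edge-disjoint.

We promote both ends of every edge of $G[U]$ that joins different pieces of the
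last round. Such edges join different cores, so still $|Y|=\bigO(n/K)$. After this
last promotion,
\begin{equation}\label{eq:inside}
\text{in every round, a nonterminal and all its neighbours in $U$ lie in one
piece.}
\end{equation}

To find the vertices to promote, run through all rounds and stages once, treating
all sets simultaneously. Only terminals store the name of their current set. We
maintain that every nonterminal $v$ is in the same set as the other end
$\alpha(v)$ of its slot-$0$ hook. A stage does the following in the undecided
sets.
\begin{enumerate}
\item Promote each nonterminal whose hook in one of the $h$ slots leaves its set.
\item For each of the $h$ slots, compute a hooked spanning forest of the edges
inside the sets. Terminals store their $h$ component numbers. Nonterminals can
read theirs through their hooks.
\item Promote each nonterminal $v$ whose numbers differ from those of
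$\alpha(v)$. Sort the terminals by their numbers, count the class sizes, and
rename the sets.
\end{enumerate}
Every vertex promoted here has a neighbour in another final piece. One last scan
of $G[U]$ finds all remaining vertices of this kind. The stages use
$\bigO(h|Y|)$ words and $\bigO(\lambda)$ time per entry of a tree slot. Tree
slots are an $\bigO(\lambda^{-7})$ fraction of all slots, so the time is
$\bigO(m)$.

Finally, order the terminals uniformly at random. Every piece contains a
terminal, by (a) and~\eqref{eq:inside}. Its first terminal is its \emph{root}.

\paragraph{Sweeps.}
A \emph{full sweep} of a piece is a circuit through all its vertices. A
\emph{plain sweep} is a circuit through all its terminals. Write
$w(C)=\sum_{v\in C}w_v$.

\begin{lemma*}[Sweep]
Given a piece $C$ of round $t-1$, we can compute in $\bigO(\lambda^4w(C))$ time
its subpieces of round $t$, and for each of them $p$ full sweeps and one plain
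sweep. All these sweeps are edge-disjoint, stay inside $C$, and lie in special
slots of round $t$. The $i$th full sweep of a piece contains the hooks of its
nonterminals in the $i$th pair of hook slots. All other sweep edges are stored
explicitly, and there are $\bigO(\lambda^3|Y\cap C|)$ of them.
\end{lemma*}
\begin{proof}
Repeat the splitting procedure on $C$. By~\eqref{eq:inside}, it promotes no
vertex. Suppose the piece $P$ is taken from the undecided set $D$. From each of
the $h$ hooked forests of $D$ in that stage, discard the nonterminal leaves. This
leaves $h$ forests with $\bigO(|Y\cap D|)$ edges each, and in each of them one
tree contains all terminals of $P$. Give $2\lambda+1$ of these trees to each
sweep.

For a plain sweep, start with the terminals of $P$ and no edges. For a full
sweep, also add the prescribed hooks. Their odd vertices are terminals of $P$, so
a join from one tree makes the graph even. In both cases we have an even graph
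in which every component contains a terminal of $P$.

Suppose there are $x>1$ components. Choose a terminal of $P$ from each, omitting
one component if $x$ is odd, and call this set $Q$. Add the $Q$-joins of two
unused trees. The graph stays even, every component still contains a terminal of
$P$, and each vertex of $Q$ is now connected to another one. So at most
$\lceil x/2\rceil$ components remain. After at most $\lambda$ such steps the
graph is connected, and any Eulerian tour of it is the required sweep.

Pieces of the same stage use disjoint sets $D$, and different stages use
different slots. This gives edge-disjointness and the bound on the explicit
edges. The time is $\bigO(\lambda)$ per entry of a tree slot of $C$.
\end{proof}

\subsection{Linear Time Implementation: Main Phase}\label{s:main}

We now produce a script for $G$ and pass it to the Splicing lemma, with the
final set $Y$ and $c=\Theta(n/K)$.

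\paragraph{The Circuit.}
Apply the Sweep lemma to $U$. Then generate an Eulerian tour of $B$ by the
algorithm of Section~\ref{s:det} with $k=\lambda$. When this tour first reaches
the root of a piece $P$ of round $1$, call $\textsc{Visit}(P,1)$. The procedure
$\textsc{Visit}(P,t)$ starts and ends at the root of $P$.
\begin{enumerate}
\item Walk the $p$ full sweeps of $P$, listing links as described below.
\item Unless $t$ is the last round, apply the Sweep lemma to $P$ for round $t+1$.
\item Walk the plain sweep of $P$ for round $t$. On first reaching the root of a
subpiece $P'$ that does not contain the root of $P$, call
$\textsc{Visit}(P',t+1)$.
\item Unless $t$ is the last round, replace $P$ by the subpiece that contains its
root, increase $t$, and return to step 1.
\end{enumerate}
This traces a circuit $W$ consisting of $B$ and all sweeps. Each piece of each
round is treated once, and each vertex goes through its rounds in order.

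Steps 1 and 2 need the vertex set of $P$. Its terminals are known from the
split. By (a) and~\eqref{eq:inside}, its nonterminals are exactly those that
occur in any one slot of its landmarks. We collect the set in one global
$\bigO(n)$-bit structure and empty that structure before step 3.

A full sweep has $\bigO(n)$ edges. If $x$ of them are explicit, a pass over its
edges takes $\bigO(w(P)+x)$ time. If the sweep has at most $n/\lambda$ edges, we
store it and use Hierholzer's algorithm. Otherwise we use the Stream lemma with
$\kappa=\lambda$ and $c=\Theta(n/\lambda)$. Either way, walking it takes
$\bigO(n/\lambda)$ words and $\bigO(\lambda^5(w(P)+x))$ time. Plain sweeps are
explicit, so Hierholzer's algorithm suffices for them.

\paragraph{Moving Tokens.}
Fix a piece $P$ of round $t$. Call an edge \emph{free} if it lies in round $t$, is
owned by a vertex of $P$, and belongs neither to $B$ nor to a sweep. While
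scanning a window we can test this in constant time, using dictionaries for the
explicit edges. It remains to group the free edges into links.

For a nonterminal $v\in P$, put $a_v=\lceil q_v/\Lambda\rceil\le2q_v/\Lambda$, and
let $\mathrm{in}_v$ and $\mathrm{out}_v$ count the free arcs entering and leaving
$v$. By~\eqref{eq:inside}, all edges at $v$ in the nonspecial slots of round $t$
are free. Hence (a) gives
\begin{equation}\label{eq:free}
|\mathrm{in}_v-\mathrm{out}_v|\le4\varepsilon Mw_v+\bigO(\lambda^3w_v)\le a_v,
\qquad\text{and $v$ has at least $q_v/(40K)$ free spokes.}
\end{equation}

Place $2a_v$ tokens on each nonterminal $v\in P$. In a \emph{move}, a token
repeatedly leaves its current vertex along the first unused free arc in that
vertex's window, as in a rotor walk~\cite{PDDK}. The \emph{level} of a
nonterminal $u$ is $\lfloor r_u/a_u\rfloor$, where $r_u$ counts the rests at $u$
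so far in this round. Suppose the token reaches $u$ after $i\ge1$ steps of its
move.
\begin{itemize}
\item If $u$ is a terminal or has no unused free outgoing arc, the token
\emph{dies}.
\item Otherwise, if $u$ has level $j<J$ and $i>2\Lambda(j+1)$, the token
\emph{rests} at $u$ and the move ends.
\item Otherwise the move continues.
\end{itemize}
In each of the first $p-1$ full sweeps, on the first visit to a vertex, every
token then present there makes one move. If no arc is left for it, the token
dies on the spot. In the first sweep, each terminal of $P$ also creates and moves
one token for each of its free outgoing arcs. All this needs a constant number of
$\bigO(J)$-bit counters and pointers per nonterminal.

Call a move \emph{long} if it has more than $2\Lambda J+1$ steps. Let $\nu$ be
the sum of $q_v$ over the nonterminals of $P$.

\begin{lemma*}[Token]
After $p-1$ sweeps, all free arcs have been used. At most $(2J+5)a_v$ starts and
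ends of moves occur at a nonterminal $v$. The long moves have total length at
most $\nu/\lambda^{50}\le n/\lambda$.
\end{lemma*}
\begin{proof}
Consider the end of one of these sweeps. Let $z$ be the number of living tokens,
and let $Z$ be the set of nonterminals that have an unused free outgoing arc. No
token has died in $Z$, and every free arc that enters $Z$ from outside has been
used. Counting the tokens in $Z$ and using~\eqref{eq:free} gives
\[
z\ge\sum_{v\in Z}(2a_v+\mathrm{in}_v-\mathrm{out}_v)
 \ge\sum_{v\in Z}a_v\ge\frac1\Lambda\sum_{v\in Z}q_v .
\]
So at most $\Lambda z$ free arcs are unused. A token that survives the next sweep
uses more than $2\Lambda$ of them, and hence at most $z/2$ tokens survive. After
the first sweep $z\le m<2^{2\lambda}$. After $2\lambda$ further sweeps we therefore
have $z=0$, and so $Z=\emptyset$.

There are at most $Ja_v$ rests at $v$, so at most $(J+2)a_v$ moves start there.
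Tokens die at $v$ only after all its outgoing arcs are used. So at most
$2a_v+\mathrm{in}_v-\mathrm{out}_v\le3a_v$ die there. This proves the second
claim.

Let $\nu_j$ be the sum of $q_v$ over the nonterminals of final level at least $j$,
so that $\nu_0=\nu$. We show $\nu_{j+1}\le\nu_j/2$ for $0\le j<J$. A vertex $v$ of
final level at least $j+1$ saw $a_v$ rests while its level was $j$. Thus at least
$\nu_{j+1}/\Lambda$ moves have more than $2\Lambda(j+1)$ steps. For each $i$ with
$2\Lambda j<i\le2\Lambda(j+1)$, such a move continued after step $i$. The vertex it
had reached was therefore a nonterminal of level at least $j$, and the move used
one of its outgoing arcs. There are at most $\nu_j$ such arcs, and none is used
twice. Hence $2\Lambda\cdot\nu_{j+1}/\Lambda\le\nu_j$.

Every step of a move after the first $2\Lambda J+1$ leaves a vertex of level $J$.
There are at most $\nu_J\le\nu/\lambda^{60}$ such steps, and each long move has
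one. So the long moves have total length at most
$(2\Lambda J+2)\nu_J\le\nu/\lambda^{50}$. Finally, $\nu\le n\lambda^{43}$.
\end{proof}

\paragraph{From Moves to Links.}
When a move that is not long ends, we extend it at each nonterminal end by the
next unused free spoke of that vertex. The result is a link. Its anchor is the
start of the move, where $W$ now stands, so we list it at once.

Long moves are stored explicitly, together with their window indices, and are cut
up before the last full sweep. Divide the sequence of interior vertices of each
long move into blocks of $\Lambda$ consecutive occurrences, ignoring a shorter
remainder. Form a bipartite multigraph in which every occurrence joins its block
to its vertex. Blocks have degree $\Lambda$, and a vertex $v$ has degree at most
$q_v$.

The edges of a bipartite multigraph can be two-coloured in linear time so that
the colour counts at each vertex differ by at most one~\cite{Gabow}. Do so
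$\lg\Lambda$ times, each time keeping one colour. Every block retains exactly one
occurrence, and $v$ retains at most $a_v$. Cut the long moves at these
occurrences. The parts have at most $2\Lambda$ steps each. Extend them to links by
spokes as before, and anchor each at the first vertex of the part.

By the Token lemma, the number of spokes requested at $v$ is at most
\[
(2J+7)a_v\le\frac{6Jq_v}{\Lambda}<\frac{q_v}{40K},
\]
so by~\eqref{eq:free} the spokes never run out.

During the last full sweep, on the first visit to $v\in P$, we list the stored
links anchored at $v$. If $v$ is a terminal, we list each free spoke it owns as a
link of one edge. If $v$ is a nonterminal, we take its unused free spokes,
together with any spoke held over from the previous round, and list them in pairs
as links through $v$. If one spoke remains, we hold it over by storing its index.

\paragraph{Analysis.}
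We first check correctness, assuming only (a). Every edge outside $W$ is free for
exactly one piece and round. By the Token lemma and the last sweep, it is placed
in exactly one link, unless it is a spoke that a nonterminal $v$ still holds after
the last round. But $G$, $W$ and every link have even degree at $v$, so exactly one
edge cannot be left there. We have thus produced a script for $G$, and the
Splicing lemma writes an Eulerian tour.

Next consider time. The setup takes $\bigO(m)$, and the tour of $B$ takes
$\bigO(\lambda^9n\delta)=\bigO(m)$. For a piece $C$, finding its subpieces and
constructing and walking their sweeps takes
$\bigO(\lambda^6w(C)+\lambda^8|C|)=\bigO(Mw(C))$. Forming the links of a piece $P$
scans each window $\bigO(1)$ times and spends $\bigO(\lambda)$ time per step of a
long move, which is $\bigO(Mw(P))$ in total. Each of the $S/M$ rounds therefore
costs $\bigO(Mw(U))$, and $Sw(U)\le2m$. Splicing adds $\bigO(m)$.

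For space, we first bound the depth of the recursion. The active calls have nested
pieces with distinct roots. The pieces containing a fixed terminal form a chain
that does not depend on the random order of the terminals. The number of distinct
roots along this chain is at most the number of left-to-right minima of a random
permutation. That is a sum of independent indicators with mean at most $1+\ln n$.
By Chernoff and union bounds, the depth is $\bigO(\lambda)$ with probability
$1-o(1)$. A call keeps the results of at most two splits, so the stack takes
$\bigO(\lambda^4|Y|)=\bigO(n/\lambda)$ words. The same bound covers the tour of
$B$, the single active full sweep, the hash functions, the current move and the
long moves. Counters and indices take $\bigO(nJ)$ bits.

It remains to store the $\bigO(n/K)$ links held by the Splicing lemma. A link has
$\bigO(\Lambda J)=\bigO(KJ^2)$ edges. Apart from the first two and the last, they
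are arcs that leave nonterminals and lie in a single round. We store the anchor,
those three edges and the round explicitly, and every other edge by its index in
the window of its tail. This can be decoded in linear time at any later moment.
Each link fits in a cell of $\bigO(KJ^3)$ bits, so all links take
\[
\bigO\!\left(\frac nK\cdot KJ^3\right)=\bigO\bigl(n(\lg\lg n)^3\bigr)\text{ bits.}
\]

Finally, we remove the possibility of error. We store $U$, the landmarks, the hash
functions and the order of the terminals. Given these, the algorithm is
deterministic. Right after hashing we verify (a), slot by slot, in $\bigO(m)$ time
with capped $\bigO(J)$-bit counters. We then run the algorithm with its output
suppressed. If (a) fails, or if the attempt is at any point about to exceed the
time or space bound above, we start again with new random choices. Otherwise we
repeat the same run and write its output. An attempt costs $\bigO(m)$ time and
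succeeds with probability $1-o(1)$. This proves the Main theorem.\qed

\section{Conclusion}

A word per vertex is not necessary for writing an Eulerian tour in linear time.
On simple graphs whose average degree exceeds a fixed power of $\lg n$,
$\bigO((\lg\lg n)^3)$ bits per vertex suffice. On all multigraphs, the memory can
be divided by any $k\le n^{1/3}$ at a cost in time polynomial in $k$.

We leave open whether linear time and $o(n)$ words can be achieved for all
multigraphs, or deterministically. Our proof uses simplicity to balance the random
orientation and to bound the number of edges between cores. It uses density to pay
for the sweeps. It is also open whether $\bigO(n)$ bits suffice for linear time.

\end{document}
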